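\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{enumitem}
\usepackage{amssymb}

\newtheorem{definition}{Definition}[section]
\newtheorem{eg}[definition]{Example}
\newtheorem{problem}[definition]{Open Problem}
\newtheorem{prop}[definition]{Proposition}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{construction}[definition]{Construction}

\newcommand{\nx}{\mathsf{next}}
\newcommand{\pv}{\mathsf{prev}}
\newcommand{\lend}{{\vdash}}
\newcommand{\rend}{{\dashv}}
\newcommand{\Br}{\mathbf{B}_2^1}

\title{Inherently non-finitely related monoids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A finite algebra is inherently non-finitely related if it belongs to no variety generated by a finitely related finite algebra. We prove that the six-element Brandt monoid has this property, which answers a question of Mayr. For a class of finite monoids containing all aperiodic and all orthodox ones, we show that the Brandt monoid is the only obstruction: a member of the class either has the Brandt monoid in its variety or embeds into a finitely related finite monoid. In this class, inherently non-finitely related is therefore the same as inherently non-finitely based. We also give two finitely related semigroups whose direct product is non-finitely related, solving a problem of Steindl and Glasson.
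\end{abstract}
\maketitle

\section{Introduction}

The term functions of a finite algebra $\mathbf{A}$ are exactly the operations that preserve every subuniverse of every finite power of $\mathbf{A}$. When finitely many of these relations already single out the term functions, $\mathbf{A}$ is called \emph{finitely related}. At the other extreme, $\mathbf{A}$ is \emph{inherently non-finitely related} if no finite algebra $\mathbf{B}$ of the same type with $\mathbf{A}\in V(\mathbf{B})$ is finitely related.

Many finite semigroups are known to be finitely related: groups \cite{AMM}, commutative and nilpotent semigroups \cite{Davey}, Clifford semigroups \cite{Mayr}, bands \cite{Dolinka} and $4$-nilpotent monoids \cite{Steindl}. Mayr \cite{Mayr} proved that the six-element Brandt monoid $\Br$ is not, and raised the question of whether an inherently non-finitely related semigroup exists. Steindl \cite{Steindl} found a non-finitely related nilpotent monoid, and Glasson \cite{Glasson} found large families of them. However, Glasson also showed that every finite nilpotent monoid embeds into a finitely related one \cite[Theorem 3.2 and Corollary 3.3]{Glasson}, and recorded that no inherently non-finitely related algebra of any type was known. Both authors ask whether a direct product of finitely related semigroups must be finitely related; see \cite[Section 1]{Steindl} and \cite[Open Problem 4.21]{Glasson}. For general algebras it need not be \cite{Davey}.

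We answer both questions, and we determine exactly how far Glasson's embedding result extends among aperiodic monoids. Our results are the following.
\begin{itemize}
\item The monoid $\Br$ is inherently non-finitely related, even when non-associative algebras $\mathbf{B}$ are allowed (Theorem \ref{thm_brandt}).
\item A finite inverse monoid is finitely related if and only if it is Clifford, and a finite regular aperiodic monoid is finitely related if and only if it is a band (Corollary \ref{cor_regular}).
\item A finite aperiodic or orthodox monoid $\mathbf{S}$ embeds into a finitely related finite monoid if and only if $\Br\notin V(\mathbf{S})$. It is inherently non-finitely related if and only if it is inherently non-finitely based (Theorem \ref{thm_dichotomy}).
\item There are finitely related monoids of orders $7$ and $8$ whose direct product is non-finitely related (Theorem \ref{thm_product}).
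\end{itemize}

\section{Preliminaries}

\subsection{Finitely related algebras}
All alphabets are finite. We index the arguments of an operation on $A$ by a non-empty alphabet $X$, so that the operation is a function $f:A^X\to A$ on assignments $\theta:X\to A$. Call $f$ \emph{$k$-local} for $\mathbf{A}$ if, for any $k$ assignments, some term function of $\mathbf{A}$ agrees with $f$ on all of them. We use the following standard reformulation in place of the schemes of \cite{Davey,Glasson}.

\begin{lemma}\label{lemma_local}
A finite algebra $\mathbf{A}$ is finitely related if and only if, for some $k$, every $k$-local operation is a term function.
\end{lemma}
\begin{proof}
A $k$-local operation preserves every compatible relation of arity at most $k$. Conversely, there are finitely many subuniverses of $\mathbf{A}^k$, and an operation preserving all of them is $k$-local: given $\theta_1,\dots,\theta_k$, consider the subuniverse generated by the tuples $(\theta_1(x),\dots,\theta_k(x))$ for $x\in X$.
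\end{proof}

When we speak of term functions, identities or varieties, monoids and groups are regarded as semigroups. A \emph{$d$-nilpotent monoid} is obtained by adjoining an identity to a semigroup in which all products of length $d$ are equal.

\begin{theorem}[{\cite[Theorem 2.11]{Davey}}]\label{thm_varietal}
If $\mathbf{A}$ and $\mathbf{B}$ are finite, $V(\mathbf{A})=V(\mathbf{B})$ and $\mathbf{A}$ is finitely related, then so is $\mathbf{B}$.
\end{theorem}

\begin{theorem}\label{thm_known}
The following finite semigroups are finitely related: groups \cite{AMM}, Clifford semigroups \cite{Mayr}, bands \cite{Dolinka} and $4$-nilpotent monoids \cite[Theorem 2.3]{Steindl}.
\end{theorem}

\subsection{Finite monoids and the Brandt monoid}
The set of letters of a word $\mathbf{u}$ is its \emph{content} $c(\mathbf{u})$. An assignment of $X$ into a monoid is identified with its extension to $X^*$, and the image of a word is its \emph{value}.

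We use two textbook facts about a finite monoid $\mathbf{S}$; see \cite{Almeida}. The first is \emph{stability}: if $a\in bS$ and $b\in SaS$ then $b\in aS$, and dually. The second is that the minimal ideal $K$ of $\mathbf{S}$ is completely simple. In particular, $eSe$ is a group for each idempotent $e\in K$. If the idempotents of $K$ form a subsemigroup, then $K$ is the direct product of a left zero semigroup, a group and a right zero semigroup.

We realise $\Br$ as a monoid of partial maps on $\{0,1\}$. Its elements are the identity, the four maps with a one-element domain, and the empty map. Removing the identity leaves the semigroup $\mathbf{B}_2$.

\begin{lemma}\label{lemma_DS}
Let $\mathbf{S}$ be a finite monoid with $\Br\notin V(\mathbf{S})$. Then every regular $\mathcal{J}$-class of $\mathbf{S}$ is a subsemigroup, and for each idempotent $e$ the set $\{s\mid e\in SsS\}$ is a submonoid.
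\end{lemma}
\begin{proof}
If a regular $\mathcal{J}$-class of a finite semigroup $\mathbf{S}$ is not a subsemigroup, then $\mathbf{B}_2$ is a homomorphic image of a subsemigroup of $\mathbf{S}\times\mathbf{S}$ \cite[Section 8.1]{Almeida}. This subsemigroup cannot contain $(1,1)$, and adjoining $(1,1)$ gives $\Br\in V(\mathbf{S})$. This proves the first statement.

Let $J$ be the $\mathcal{J}$-class of $e$. If $e=asb$, then $sbe\in J$, so $esbe\in J$ and hence $es\in J$. Dually, $e\in StS$ gives $te\in J$. Then $este\in J$, and so $e\in SstS$.
\end{proof}

We will say that a finite monoid satisfies (E) if
\begin{equation}\tag{E}
\text{for all idempotents $e,f$ there is $n\geq1$ with } (ef)^n=(ef)^{n+1}.
\end{equation}
This holds in every \emph{aperiodic} monoid (all subgroups are trivial), and in every monoid whose idempotents form a subsemigroup. The latter include the orthodox monoids and the inverse monoids.

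\section{Monoids built from rankers}\label{sec_rankers}

Steindl \cite[Theorem 2.4]{Steindl} and Glasson \cite[Theorem 3.2]{Glasson} prove finite relatedness by recovering a word from the relative order of the occurrences of its letters. We follow this plan, but name positions by rankers and fill the gaps between them using the finite relatedness of groups. Rankers are due to Schwentick, Th\'erien and Vollmer \cite{STV} and Weis and Immerman \cite{WI}. Congruences combining such positional data with values in a group were used by Tesson and Th\'erien \cite{TT}, and Proposition \ref{prop_cover} is a variant of their description of the pseudovariety $\mathbf{DO}$. The new point in this section is Theorem \ref{thm_rankerfr}.

A word $\mathbf{u}$ of length $n$ has positions $0,1,\dots,n+1$, of which the first and last carry no letter. A \emph{ranker} over $X$ is one of the symbols $\lend$, $\rend$ followed by a sequence of instructions $\nx_Y$ or $\pv_Y$, where the sets $Y\subseteq X$ may vary. Its \emph{depth} is the number of instructions. The position $\rho(\mathbf{u})$ of a ranker $\rho$ is found by starting at $0$ for $\lend$, or at $n+1$ for $\rend$, and obeying the instructions in turn. Here $\nx_Y$ moves to the nearest position strictly to the right carrying a letter of $Y$, and $\pv_Y$ does the same to the left. If a move is impossible, $\rho(\mathbf{u})$ is undefined. When $\rho(\mathbf{u})<\sigma(\mathbf{u})$, the factor strictly between these positions is written $\mathbf{u}(\rho,\sigma)$.

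\begin{definition}
Fix a finite group $\mathbf{G}$ and $D\geq1$. A \emph{query} over $X$ is a triple $(\rho,\sigma,\gamma)$, where $\rho,\sigma$ are rankers of depth at most $D$ and $\gamma:X\to G$. Its \emph{answer} on $\mathbf{u}$ records
\begin{enumerate}[label=(\roman*)]
\item which of $\rho(\mathbf{u})$ and $\sigma(\mathbf{u})$ are defined;
\item if both are, which of $<$, $=$, $>$ holds between them;
\item if $\rho(\mathbf{u})<\sigma(\mathbf{u})$, the element $\gamma(\mathbf{u}(\rho,\sigma))$.
\end{enumerate}
We write $\mathbf{u}\equiv_D\mathbf{v}$ if every query has the same answer on $\mathbf{u}$ and $\mathbf{v}$.
\end{definition}

A ranker of positive depth lands on the letter $x$ exactly when replacing its last set by $\{x\}$ leaves its position unchanged. So if $\mathbf{u}\equiv_D\mathbf{v}$, each ranker of depth at most $D$ lands on the same letter in both words. In particular $c(\mathbf{u})=c(\mathbf{v})$.

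\begin{lemma}\label{lemma_invariant}
Let $h:X^*\to X'^*$ be a homomorphism and $\mathbf{p},\mathbf{s}\in X'^*$. If $\mathbf{u}\equiv_D\mathbf{v}$ over $X$, then $\mathbf{p}h(\mathbf{u})\mathbf{s}\equiv_D\mathbf{p}h(\mathbf{v})\mathbf{s}$ over $X'$.
\end{lemma}
\begin{proof}
Divide the positions of $\mathbf{p}h(\mathbf{u})\mathbf{s}$ into blocks indexed by the positions of $\mathbf{u}$. The first block is the initial position together with $\mathbf{p}$, the last is $\mathbf{s}$ together with the final position, and the others are the images of the letters. Do the same for $\mathbf{v}$. We claim that a ranker $\rho$ over $X'$ of depth $d\leq D$ is either undefined on both words, or lands at the same offset in the blocks indexed by $\tilde\rho(\mathbf{u})$ and $\tilde\rho(\mathbf{v})$, for some ranker $\tilde\rho$ over $X$ of depth at most $d$. Note that these two blocks spell the same word.

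The claim is clear for $d=0$. Suppose it holds for a defined ranker $\rho$, and consider $\rho\,\nx_Y$; the other instruction is dual. If the move can be made inside the current block, we keep $\tilde\rho$. If it cannot and the block is the last one, the move fails in both words. Otherwise put $Y'=\{x\mid c(h(x))\cap Y\neq\varnothing\}$. If $\tilde\rho\,\nx_{Y'}$ is defined on $\mathbf{u}$, and hence on $\mathbf{v}$, the move ends at the first letter from $Y$ in the block that it indexes. If not, then in both words the move ends at the first letter from $Y$ in $\mathbf{s}$, or fails. This proves the claim.

The order of $\rho$ and $\sigma$ is now determined by their offsets and the order of $\tilde\rho$ and $\tilde\sigma$. The factor between them either lies in one block, or consists of a suffix of a block, the image under $h$ of the factor between $\tilde\rho$ and $\tilde\sigma$, and a prefix of a block. The query $(\tilde\rho,\tilde\sigma,\gamma\circ h)$ shows that it has the same value under $\gamma$ in both words.
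\end{proof}

Let $\Delta$ be an alphabet with $4^D\lvert G\rvert$ letters. By Lemma \ref{lemma_invariant}, $\equiv_D$ is a congruence on $\Delta^*$, and it has finite index because there are finitely many queries. Put
\[
\mathbf{R}(D,\mathbf{G})=\Delta^*/{\equiv_D}.
\]

\begin{prop}\label{prop_queries}
Let $\mathbf{R}=\mathbf{R}(D,\mathbf{G})$. There is a number $k_0$ such that the following hold for every alphabet $X$.
\begin{enumerate}[label=(\roman*)]
\item For each query $q$ over $X$ there is $\theta_q:X\to R$ such that $\theta_q(\mathbf{u})$ determines the answer to $q$ on $\mathbf{u}$.
\item For each $\theta:X\to R$ there are $k_0$ queries whose answers on $\mathbf{u}$ determine $\theta(\mathbf{u})$.
\end{enumerate}
In particular, $\mathbf{R}\models\mathbf{u}\approx\mathbf{v}$ if and only if $\mathbf{u}\equiv_D\mathbf{v}$.
\end{prop}
\begin{proof}
Given a map of alphabets $\pi:X\to X'$, a query over $X'$ pulls back to one over $X$, on replacing each set by its preimage and $\gamma$ by $\gamma\circ\pi$. The answer to the pullback on $\mathbf{u}$ is the answer to the original on $\pi(\mathbf{u})$.

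A query over $X$ mentions at most $2D$ sets and one map into $G$, so it is a pullback along some $\pi:X\to\Delta$. This gives (i). For (ii), view $\theta$ as a map $\pi$ into the alphabet $R$. By Lemma \ref{lemma_invariant}, applied to a choice of representatives in $\Delta^*$, the $\equiv_D$-class of the word $\pi(\mathbf{u})$ determines $\theta(\mathbf{u})$. So we may take the pullbacks of all queries over the alphabet $R$.
\end{proof}

\begin{theorem}\label{thm_rankerfr}
The monoid $\mathbf{R}(D,\mathbf{G})$ is finitely related for every $D\geq 1$ and every finite group $\mathbf{G}$.
\end{theorem}
\begin{proof}
Using Theorem \ref{thm_known}, choose $k\geq\max(k_0+1,32)$ such that every $k$-local operation of $\mathbf{G}$ is a term function. Let $f:R^X\to R$ be $k$-local. For a query $q$, all words $\mathbf{u}$ with $\theta_q(\mathbf{u})=f(\theta_q)$ give the same answer to $q$, which we call the \emph{prescribed} answer. Any $k$ prescribed answers are given by a single non-empty word. In particular:
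\begin{itemize}
\item[$(\dagger)$] for any four rankers and two maps $X\to G$, some non-empty word gives the prescribed answer to every query formed from them.
\end{itemize}
All rankers in this proof have depth at most $D$. We will construct one word that gives all the prescribed answers.

By $(\dagger)$, the prescribed answers agree on which rankers are defined. Call these rankers \emph{live}. Also by $(\dagger)$, the answers give a total preorder $\preceq$ on the live rankers. Number its classes $0,1,\dots,r+1$ in increasing order. The extreme classes are $\{\lend\}$ and $\{\rend\}$, and $r\geq1$ because $\lend\,\nx_X$ is live. If $\rho\,\nx_{Y\cup Y'}$ is live, then $(\dagger)$ shows that its class contains $\rho\,\nx_Y$ or $\rho\,\nx_{Y'}$, and likewise for $\pv$. Hence, for $1\leq i\leq r$, class $i$ contains a ranker $\rho_i$ whose last set is a singleton $\{y_i\}$. Put $\rho_0=\lend$ and $\rho_{r+1}=\rend$.

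For $0\leq i\leq r$, let $g_i(\gamma)$ be the group element in the prescribed answer to $(\rho_i,\rho_{i+1},\gamma)$. On any $k$ assignments, $g_i:G^X\to G$ agrees with a factor of some word. Since the empty word has the same values in $\mathbf{G}$ as $x^{\lvert G\rvert}$, the operation $g_i$ is $k$-local. It is therefore induced by a word $\mathbf{v}_i$.

Say that $x$ is \emph{banned at $i$} if there are a live ranker $\rho$ of depth less than $D$ and a set $Y\ni x$ such that either
\begin{itemize}
\item $\rho\preceq\rho_i$, and $\rho\,\nx_Y$ is not live or satisfies $\rho_{i+1}\preceq\rho\,\nx_Y$; or
\item $\rho_{i+1}\preceq\rho$, and $\rho\,\pv_Y$ is not live or satisfies $\rho\,\pv_Y\preceq\rho_i$.
\end{itemize}
In this case, apply $(\dagger)$ to the four rankers involved and to two assignments $\gamma,\gamma'$ that differ only at $x$. The resulting word has no $x$ between $\rho_i$ and $\rho_{i+1}$, so $g_i(\gamma)=g_i(\gamma')$. We may therefore delete from $\mathbf{v}_i$ all letters banned at $i$. Having done so, put
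\[
\mathbf{w}=\mathbf{v}_0y_1\mathbf{v}_1\cdots y_r\mathbf{v}_r.
\]

We show by induction on depth that exactly the live rankers are defined on $\mathbf{w}$, and that those of class $i$ land on the displayed $y_i$ (or on the appropriate end position). An extension of a ranker that is not live is not live. So let $\rho$ have class $i$ and consider $\rho'=\rho\,\nx_Y$, the other case being dual. Let $j$ be the class of $\rho'$ if it is live, and let $j=r+1$ otherwise. By $(\dagger)$, we have $y_l\notin Y$ for $i<l<j$, and if $\rho'$ is live then $i<j\leq r$ and $y_j\in Y$. The letters of $Y$ are banned at each $l$ with $i\leq l<j$. Thus $\rho'$ behaves on $\mathbf{w}$ as asserted.

Now let $\rho,\sigma$ have classes $i<j$. By $(\dagger)$, the queries $(\rho,\sigma,\gamma)$ and $(\rho_i,\rho_j,\gamma)$ have the same prescribed group element. By $(\dagger)$ and induction on $j$, this element is
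\[
g_i(\gamma)\gamma(y_{i+1})g_{i+1}(\gamma)\cdots\gamma(y_{j-1})g_{j-1}(\gamma)=\gamma(\mathbf{w}(\rho,\sigma)).
\]
So $\mathbf{w}$ gives every prescribed answer.

Finally, take any $\theta:X\to R$. Some word $\mathbf{u}$ agrees with $f$ at $\theta$, and at $\theta_q$ for each of the $k_0$ queries $q$ in Proposition \ref{prop_queries}(ii). The words $\mathbf{u}$ and $\mathbf{w}$ answer these queries alike, so $f(\theta)=\theta(\mathbf{u})=\theta(\mathbf{w})$. Hence $f$ is a term function, and Lemma \ref{lemma_local} applies.
\end{proof}

\begin{prop}\label{prop_cover}
Let $\mathbf{S}$ be a finite monoid satisfying \textup{(E)} with $\Br\notin V(\mathbf{S})$, and let $\mathbf{G}$ be the direct product of its maximal subgroups. Then $\mathbf{S}\in V(\mathbf{R}(\lvert S\rvert^2+1,\mathbf{G}))$.
\end{prop}
\begin{proof}
Put $L=\lvert S\rvert$ and consider words over the alphabet $S$, with their natural values in $\mathbf{S}$. By Lemma \ref{lemma_invariant} and Proposition \ref{prop_queries}, it suffices to prove that $\mathbf{u}$ and $\mathbf{v}$ have the same value whenever $\lvert c(\mathbf{u})\rvert\leq n$ and $\mathbf{u}\equiv_{nL+1}\mathbf{v}$. We use induction on $n$. Let $C=c(\mathbf{u})=c(\mathbf{v})$, which we may assume is non-empty.

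If $\rho,\sigma$ have depth at most $L$ and $\rho(\mathbf{u})<\sigma(\mathbf{u})$, then
\begin{equation}\label{eqn_relative}
\mathbf{u}(\rho,\sigma)\equiv_{(n-1)L+1}\mathbf{v}(\rho,\sigma).
\end{equation}
Indeed, a ranker on the factor is simulated on the whole word by replacing its initial $\lend$ by $\rho$, or its initial $\rend$ by $\sigma$. It is defined on the factor exactly when each of its instructions leads to a position strictly between $\rho$ and $\sigma$.

Write $\mathbf{u}=\mathbf{u}_1y_1\cdots\mathbf{u}_jy_j\mathbf{u}'$ by repeatedly removing the shortest prefix $\mathbf{u}_iy_i$ of content $C$, stopping when $j=L$ or $c(\mathbf{u}')\neq C$. The displayed $y_i$ is reached by $\rho_i=\lend\,\nx_{\{y_1\}}\cdots\nx_{\{y_i\}}$. The $i$-th removal is possible exactly when all the rankers $\rho_{i-1}\nx_{\{x\}}$ with $x\in C$ are defined, and then $\rho_i$ is the rightmost of them. So the same procedure gives $\mathbf{v}=\mathbf{v}_1y_1\cdots\mathbf{v}_jy_j\mathbf{v}'$. Since $y_i\notin c(\mathbf{u}_i)$, the words $\mathbf{u}_i$ and $\mathbf{v}_i$ have the same value by (\ref{eqn_relative}) and induction. If $j<L$ then so do $\mathbf{u}'$ and $\mathbf{v}'$, and we are done.

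Suppose $j=L$. Let $\mathbf{W}$ be the submonoid generated by $C$, and $K$ its minimal ideal. Two of the prefixes $\mathbf{u}_1y_1\cdots\mathbf{u}_iy_i$ with $0\leq i\leq L$ have the same value $p$. Hence $p=pe$, where $e$ is an idempotent power of the value of a word of content $C$. By Lemma \ref{lemma_DS} applied to $\mathbf{W}$, we have $e\in WsW$ for all $s\in W$. So $e\in K$ and $p\in K$. The values of $\mathbf{u}$ and $\mathbf{v}$ both lie in $pW$, so they are $\mathcal{R}$-related elements of $K$. As $\mathbf{u}$ is a product of $L$ words of content $C$, the procedure run from the right also lasts $L$ rounds. By symmetry, the two values are $\mathcal{L}$-related.

Every element of $K$ lies in a subgroup, so (E) makes the product of two idempotents of $K$ idempotent. Thus $K$ is the direct product of a left zero semigroup, a group $\mathbf{H}$ and a right zero semigroup, and it remains to compare the two values under the projection $\pi:K\to H$. For $s\in W$ put $\chi(s)=\pi(es)=\pi(ese)=\pi(se)$. Then $\chi$ extends $\pi$, and $\chi(st)=\pi(es\cdot te)=\chi(s)\chi(t)$. Since $\mathbf{H}$ embeds into $\mathbf{G}$, a query $(\lend,\rend,\gamma)$ with $\gamma=\chi$ on $C$ shows that the two values have the same image under $\pi$.
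\end{proof}

\section{The Brandt monoid}

We will construct an automaton that respects the identities of $\Br$ and has a transition that cannot be undone. A prescribed finite monoid will be unable to see that the transition is irreversible. ``Undoing the transition'' will then be a $k$-local operation that is not a term function.

\subsection{Operations built from zigzags}
The operation in the next lemma is well defined by the calculation familiar from Isbell's zigzags \cite{Isbell}.

\begin{lemma}\label{lemma_criterion}
Let $\mathbf{S}$ be a finite monoid. Suppose that for every finite monoid $\mathbf{U}$ there are an alphabet $X$ and words $\mathbf{e},\mathbf{t},\mathbf{g}\in X^+$ such that
\begin{enumerate}[label=(\roman*)]
\item for every $\varphi:X\to U$, each of $\mathbf{e}$ and $\mathbf{g}$ has a factor of value $\varphi(\mathbf{etg})$;
\item there is no $\mathbf{w}\in X^*$ with $\mathbf{S}\models\mathbf{etw}\approx\mathbf{e}$.
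\end{enumerate}
Then $\mathbf{S}$ is inherently non-finitely related.
\end{lemma}
\begin{proof}
Suppose that $\mathbf{A}=\langle A;\cdot\rangle$ is finite and finitely related, not necessarily associative, and that $\mathbf{S}\in V(\mathbf{A})$. Then $\mathbf{S}$ is a homomorphic image of a subalgebra $\mathbf{C}$ of a finite power $\mathbf{A}^k$. Increasing $k$, we may assume that all $k$-local operations of $\mathbf{A}$ are term functions. Let $\mathbf{T}$ be the monoid of all maps $A\to A$, acting on the right, and take $X,\mathbf{e},\mathbf{t},\mathbf{g}$ for $\mathbf{U}=\mathbf{T}^k$.

For $\theta:X\to A$, let $\hat\theta:X\to T$ send $x$ to the map $a\mapsto a\cdot\theta(x)$. For a new variable $x_0$ and $\mathbf{u}\in X^*$, let $[x_0\mathbf{u}]$ be the term obtained by bracketing $x_0\mathbf{u}$ from the left. Its value at $(a,\theta)\in A\times A^X$ is $a\hat\theta(\mathbf{u})$.

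Given $\theta_1,\dots,\theta_k$, apply (i) to $\varphi=(\hat\theta_1,\dots,\hat\theta_k)$. Stability of the finite monoid $\varphi(X^*)$ provides words $\mathbf{s},\mathbf{s}'$ such that
\begin{equation}\label{eqn_zigzag}
\hat\theta_i(\mathbf{etgs})=\hat\theta_i(\mathbf{e}),\qquad \hat\theta_i(\mathbf{s}'\mathbf{etg})=\hat\theta_i(\mathbf{g})\qquad(1\leq i\leq k).
\end{equation}
In particular, for each single $\theta$ there are $s,s'\in T$ with $\hat\theta(\mathbf{etg})s=\hat\theta(\mathbf{e})$ and $s'\hat\theta(\mathbf{etg})=\hat\theta(\mathbf{g})$. The element
\[
\lambda_\theta:=\hat\theta(\mathbf{g})s=s'\hat\theta(\mathbf{etg})s=s'\hat\theta(\mathbf{e})
\]
does not depend on the choice of $s$. Define $f(a,\theta)=a\lambda_\theta$. At any $k$ points $(a_i,\theta_i)$, the operation $f$ agrees with $[x_0\mathbf{gs}]$, where $\mathbf{s}$ is as in (\ref{eqn_zigzag}). So $f$ is $k$-local and is induced by a term $\tau$. Let $\mathbf{w}$ be the word obtained from $\tau$ by erasing the brackets and all occurrences of $x_0$.

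Take any $\psi:X\to S$, extend it by $x_0\mapsto1$, and lift it to an assignment into $\mathbf{C}$. The coordinates of the lift are $k$ points $(a_i,\theta_i)$. For the corresponding word $\mathbf{s}$, the terms $\tau$ and $[x_0\mathbf{gs}]$ agree at the lift, and so do $[x_0\mathbf{etgs}]$ and $[x_0\mathbf{e}]$. Passing to $\mathbf{S}$ gives $\psi(\mathbf{w})=\psi(\mathbf{gs})$ and $\psi(\mathbf{etgs})=\psi(\mathbf{e})$. Thus $\psi(\mathbf{etw})=\psi(\mathbf{e})$ for every $\psi$, contrary to (ii).
\end{proof}

\subsection{Counters built from tokens}
A \emph{store} of size $m$ has places $0,1,\dots,2m$, each holding at most one token. A \emph{configuration} is the set $I$ of occupied places, and its \emph{level} is $\lvert I\rvert-m$. For $1\leq i\leq2m$, the letter $a_i$ moves a token from place $0$ to place $i$, and $b_i$ moves a token from $i$ to $0$. A letter can be applied only when its source is occupied and its target is empty. A \emph{walk} is a starting configuration together with a word that can be applied to it. Walks preserve the level. Every walk $\mathbf{v}$ has a reverse $\overline{\mathbf{v}}$, obtained by reading it backwards and interchanging each $a_i$ with $b_i$.

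The transpositions $(0\ i)$ generate the symmetric group on the places, so any two configurations of the same level are joined by a walk. Call a walk \emph{rich} if it contains, as a subwalk, every walk of length at most $m$ in its level. Any two configurations of the same level are then joined by a rich walk.

The next lemma says that a finite monoid reading rich walks retains only a bounded amount of information about the store. It is essential that $\nu$ does not depend on $B$.

\begin{lemma}\label{lemma_store}
Let $\mathbf{U}$ be a finite monoid, and let $\omega\geq1$ be such that all $\omega$-th powers in $\mathbf{U}$ are idempotent. There is a number $\nu$ such that, for every $B$, the following holds for all sufficiently large $m$.

For every assignment $\varphi$ of the letters $a_i,b_i$ into $U$, there are an equivalence $\sim$ on configurations with at most $\nu$ classes, and a set of configurations called \emph{deep}, with these properties.
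\begin{enumerate}[label=(\roman*)]
\item Equivalent configurations agree at place $0$, and their levels are congruent modulo $\omega$. Changing the occupancy of place $0$ preserves equivalence and deepness.
\item If $h\in[-B,B]$ is congruent modulo $\omega$ to the level of $I$, then there is a deep $I'\sim I$ of level $h$.
\item Let $\mathbf{u}$ be a rich walk from $I$ to $J$ with level in $[-B,B]$. Let $I'\sim I$ and $J'\sim J$ have a common level in $[-B,B]$. Suppose that $I'$ is deep or equal to $I$, and that $J'$ is deep or equal to $J$. Then some rich walk from $I'$ to $J'$ has value $\varphi(\mathbf{u})$.
\end{enumerate}
\end{lemma}
\begin{proof}
Put $\kappa=\lvert U\rvert^2$ and $L_0=1$, and define
\[
\nu_j=2^{\kappa L_j+1}\omega^{\kappa},\qquad \Lambda_j=\nu_j\lvert U\rvert,\qquad L_{j+1}=4\Lambda_j+2\omega\qquad(0\leq j\leq\kappa).
\]
These sequences increase. Let $\nu=\nu_\kappa$, and let $m$ satisfy
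\begin{equation}\label{eqn_m}
m\geq2\omega\Lambda_\kappa,\qquad m/\kappa\geq B+(\kappa L_\kappa+1)+\kappa\omega+L_{\kappa+1}.
\end{equation}

Given $\varphi$, colour each place $i\geq1$ by the pair $(\varphi(a_i),\varphi(b_i))$. There are at most $\kappa$ colour classes, so for some $j\leq\kappa$ no class has size in $[L_j,L_{j+1})$. Fix this $j$ and put $\Lambda=\Lambda_j$. Let $Z$ consist of $0$ and the places in classes of size less than $L_j$, so that $\lvert Z\rvert\leq\kappa L_j+1$. The remaining classes $C_1,\dots,C_q$ are called \emph{large}. Each has at least $4\Lambda+2\omega$ places, and by (\ref{eqn_m}) we may assume that $\lvert C_1\rvert\geq2m/\kappa$.

The \emph{type} of $I$ consists of $I\cap Z$ and the residues of the numbers $\lvert I\cap C_s\rvert$ modulo $\omega$. There are at most $\nu_j$ types. Let $\sim$ be equality of types. Say that $I$ has \emph{margin} $\ell$ if each large class has at least $\ell$ occupied and at least $\ell$ empty places, and call $I$ deep if it has margin $2\Lambda$. Then (i) is clear.

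For (ii), let $I'$ agree with $I$ on $Z$. For $s\geq2$, put into $C_s$ a number of tokens that has the required residue and is within $\omega$ of $\lvert C_s\rvert/2$. The number of tokens still needed to reach level $h$ has the residue required for $C_1$, and is within $B+\lvert Z\rvert+\kappa\omega$ of $\lvert C_1\rvert/2$. By (\ref{eqn_m}), they fit into $C_1$ and the result is deep.

To prove (iii), let the letters act on types in the natural way, ignoring the conditions on places outside $Z$. Thus a letter belonging to a large class tests and changes place $0$, and changes one residue by $\pm1$. Each letter acts as a partial injection, and each walk projects to a walk on types. We have two operations on such walks, both of which preserve the value.

\emph{Shortening.} A walk on types can be replaced by one with the same ends and length less than $\Lambda$. Simply cut out the part between two prefixes that have the same value and end at the same type, as often as possible.

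\emph{Realising.} Let $K$ be a configuration with margin $\ell$. A walk on types of length $d\leq\ell$ that starts at the type of $K$ can be realised by a walk from $K$, which ends with margin $\ell-d$. To do so, replace each letter $a_i$ or $b_i$ with $i\notin Z$ by the corresponding letter of an empty or occupied place of the same colour. In the same way, a walk on types that ends at the type of $K$ can be realised backwards from $K$.

By (ii), the level of $\mathbf{u}$ contains a deep configuration $I_*$ with $0\notin I_*$. Put $Z_*=I_*\cap Z$, and call $K$ \emph{central} if it has margin $\Lambda$ and $K\cap Z=Z_*$. Let $M$ be the set of values of walks on types that begin and end with $Z$-part $Z_*$. Whether a word can be applied to a type depends only on the $Z$-part, so $M$ is a submonoid of $\mathbf{U}$. Choose such a walk of length less than $\Lambda$ whose value lies in the minimal ideal of $M$. Its word can be realised by a walk $\mathbf{v}_K$ from any central $K$. The closed walk
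\[
\mathbf{z}_K=(\mathbf{v}_K\overline{\mathbf{v}_K})^\omega
\]
has length at most $m$. Its value $\varepsilon$ does not depend on $K$, and is an idempotent in the minimal ideal of $M$. Hence $\varepsilon M\varepsilon$ is a group, and
\begin{equation}\label{eqn_absorb}
(\varepsilon\mu\varepsilon)^\omega=\varepsilon\qquad\text{for all }\mu\in M.
\end{equation}

We claim that any two central configurations $K\sim K'$ of the same level are joined by a rich walk of value $\varepsilon$. Suppose that $H$ and $H'$ are central, and that $H'$ arises from $H$ by moving a token from $i\notin Z$ to $i'\notin Z$. This move is performed by the walk $\mathbf{z}_Hb_ia_{i'}\mathbf{z}_{H'}$. Its value is $\varepsilon\mu\varepsilon$, where $\mu=\varphi(b_ia_{i'})\in M$ depends only on the colours of $i$ and $i'$. By (\ref{eqn_absorb}), a batch of $\omega$ such moves from one large class to another has value $\varepsilon$.

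The numbers $\lvert K\cap C_s\rvert-\lvert K'\cap C_s\rvert$ are multiples of $\omega$ with sum $0$. So batches from classes with a surplus to classes with a deficit lead from $K$ to a configuration having as many tokens as $K'$ in each class. Each count changes monotonically, so the configuration is central after every move. We then reach $K'$ by moving tokens within classes. After each such move, from $H$ to $H'$ say, we insert $\omega-1$ copies of the closed walk $\mathbf{z}_{H'}b_{i'}a_{i'}\mathbf{z}_{H'}$, so that the combined value is again $\varepsilon$. Finally we append $(\mathbf{z}_{K'}\mathbf{y}\mathbf{z}_{K'})^\omega$, where $\mathbf{y}$ is a rich closed walk at $K'$. This too has value $\varepsilon$, and the claim follows.

Since $\mathbf{u}$ is rich, it factors as $\mathbf{u}_1\mathbf{z}_{I_*}\mathbf{u}_2$, where $\mathbf{u}_1$ leads from $I$ to $I_*$ and $\mathbf{u}_2$ from $I_*$ to $J$. There is a walk of value $\varphi(\mathbf{u}_1)$ from $I'$ to some central $K\sim I_*$. Indeed, if $I'=I$ we use $\mathbf{u}_1$, and if $I'$ is deep we project $\mathbf{u}_1$, shorten it and realise it from $I'$. Likewise there is a walk of value $\varphi(\mathbf{u}_2)$ from some central $K'\sim I_*$ to $J'$. The configurations $K$ and $K'$ have the same level. Joining them as in the claim gives a rich walk from $I'$ to $J'$ of value $\varphi(\mathbf{u}_1)\varepsilon\varphi(\mathbf{u}_2)=\varphi(\mathbf{u})$.
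\end{proof}

\subsection{Words built from two counters}
For this subsection fix a finite monoid $\mathbf{U}$, and take $\omega$ and $\nu$ as in Lemma \ref{lemma_store}. Choose a positive multiple $N$ of $\omega$ such that $R^N=R^{2N}$ for every binary relation $R$ on a set with at most $\nu^2\lvert U\rvert$ elements. Put $B=2N(N+1)$, and take $m>B$ large enough for Lemma \ref{lemma_store}.

\begin{construction}\label{con_machine}\normalfont
The \emph{control graph} consists of three directed cycles $\mathbf{p},\mathbf{q},\mathbf{s}$ that start at a common vertex $o$ and are otherwise disjoint. Its edges are distinct letters, and each has an \emph{effect} in $\mathbb{Z}^2$.
\begin{itemize}
\item The cycle $\mathbf{p}$ has a \emph{test edge} of effect $(0,0)$, then $N^2$ edges of effect $(1,0)$, then $N$ edges of effect $(0,-1)$.
\item The cycle $\mathbf{q}$ is a single loop of effect $(1,0)$.
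\item The cycle $\mathbf{s}$ has $N+1$ edges of effect $(-1,0)$, then one edge of effect $(0,1)$.
\end{itemize}
Take two disjoint stores of size $m$. Let $X$ consist of their letters and the edges of the control graph. A \emph{state} is a triple $(v,I_1,I_2)$, where $v$ is a vertex and $I_1,I_2$ are configurations of the two stores. The letters of a store act on its configuration and change nothing else. An edge can be applied only when $v$ is its source, and it moves $v$ to its target. If its effect has $1$ in coordinate $i$, it requires place $0$ of store $i$ to be empty and puts a token there. If its effect has $-1$ in coordinate $i$, it requires that place to be occupied and removes the token. The test edge requires $I_1=\{1,\dots,m\}$, a configuration of level $0$.

Thus $X^*$ acts on the states by partial maps, and an edge changes the pair of levels by its effect. Let $Q_h$ be the set of states with vertex $o$ and levels $(0,h)$.
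\end{construction}

\begin{lemma}\label{lemma_respects}
If $\mathbf{u},\mathbf{v}\in X^+$ and $\Br\models\mathbf{u}\approx\mathbf{v}$, then $\mathbf{u}$ and $\mathbf{v}$ act in the same way on the states.
\end{lemma}
\begin{proof}
Encode a state as a $0$--$1$ vector with one coordinate for each place of each store and one for each vertex, the current vertex being marked by $1$. In each coordinate, a letter either does nothing, or requires a specified value and writes a specified value. So each coordinate gives an assignment of $X$ into $\Br$, and words act coordinatewise through these assignments. A word is defined on a state exactly when it is defined in every coordinate.
\end{proof}

\begin{lemma}\label{lemma_noreturn}
No word takes a state of $Q_N$ to a state of $Q_0$.
\end{lemma}
\begin{proof}
The edges in such a word would form a product of the cycles $\mathbf{p},\mathbf{q},\mathbf{s}$. Cut this product before each $\mathbf{p}$. The first level is $0$ at both ends and, because of the test edge, at every cut. So if a piece contains $i\in\{0,1\}$ copies of $\mathbf{p}$, $j$ copies of $\mathbf{q}$ and $l$ copies of $\mathbf{s}$, then
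\[
iN^2+j=(N+1)l.
\]
As $(N+1)(N-1)<N^2$, this forces $l\geq iN$. The piece changes the second level by $l-iN\geq0$. Hence the second level cannot go from $N$ to $0$.
\end{proof}

Consider the two closed paths
\[
\mathbf{r}_0=\mathbf{p}\,\mathbf{q}^N\mathbf{s}^N,\qquad \mathbf{r}_1=\mathbf{p}\,\mathbf{q}^{N(N+2)}\mathbf{s}^{2N}
\]
in the control graph. Their total effects are $(0,0)$ and $(0,N)$. The levels stay in $[-B,B]$ along $\mathbf{r}_0$ started at levels $(0,0)$ or $(0,N)$, and along $\mathbf{r}_1$ started at levels $(0,0)$.

A \emph{step} for an edge $y$ is a walk on states of the form $\mathbf{u}_1\mathbf{u}_2y\mathbf{v}_1\mathbf{v}_2$, where $\mathbf{u}_i$ and $\mathbf{v}_i$ are rich walks in store $i$ with levels in $[-B,B]$. A \emph{lift} of a path $y_1\cdots y_n$ is a walk made of consecutive steps for $y_1,\dots,y_n$. Rich walks can rearrange each store arbitrarily within its level, and since $m>B$ they can make place $0$ empty or occupied as required. Hence, for $h\in\{0,N\}$, any two states of $Q_h$ are joined by a lift of $\mathbf{r}_0$. Similarly, any state of $Q_0$ is joined to any state of $Q_N$ by a lift of $\mathbf{r}_1$.

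\begin{lemma}\label{lemma_hide}
Let $\varphi:X\to U$, let $h\in\{0,N\}$ and let $i,j\geq1$. Every lift of $\mathbf{r}_0^i\mathbf{r}_1\mathbf{r}_0^j$ that starts in $Q_0$ has the same value as some lift of $\mathbf{r}_0^{i+j+1}$ that starts in $Q_h$.
\end{lemma}
\begin{proof}
Apply Lemma \ref{lemma_store} to each store. The \emph{type} of a state is the pair of $\sim$-classes of its configurations, and the state is \emph{deep} if both configurations are. The set $\Sigma$ of types has at most $\nu^2$ elements.

We first show that steps can be moved between levels. Suppose that some step for $y$ leads from type $\tau$ to type $\tau'$. Let $P$ be a deep state of type $\tau$ at the source of $y$. Assume that its levels lie in $[-B,B]$ both before and after the effect of $y$ is added, and that its first level is $0$ if $y$ is the test edge. We claim that some step for $y$ of the same value leads from $P$ to a deep state of type $\tau'$.

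Treat each store separately. Let the given step pass through $I,J,J_+,K$, where $I$ and $K$ are its end configurations and $y$ takes $J$ to $J_+$. Let $I'$ be the configuration in $P$. By Lemma \ref{lemma_store}(i) and (ii), choose a deep $J'\sim J$ with the level of $I'$. The one exception is that for the first store and the test edge we take $J'=J=\{1,\dots,m\}$, which also has the level of $I'$. In either case $y$ takes $J'$ to some $J'_+\sim J_+$ that is deep or equal to $J_+$. Choose a deep $K'\sim K$ with the level of $J'_+$. By Lemma \ref{lemma_store}(iii), there are rich walks from $I'$ to $J'$ and from $J'_+$ to $K'$ with the same values as the original two. This proves the claim.

For an edge $y$, define a binary relation $R(y)$ on $\Sigma\times U$ by relating $(\tau,u)$ to $(\tau',uv)$ whenever some step for $y$ of value $v$ leads from type $\tau$ to type $\tau'$. Extend $R$ to paths by composition. By the choice of $N$, the relations $R(\mathbf{q})^N$ and $R(\mathbf{s})^N$ are idempotent. Hence $R(\mathbf{r}_1)=R(\mathbf{r}_0)$.

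Let the given lift have value $u$ and lead from type $\tau$ to type $\tau'$. Then $(\tau,1)$ is related to $(\tau',u)$ by $R(\mathbf{r}_0^i\mathbf{r}_1\mathbf{r}_0^j)=R(\mathbf{r}_0^{i+j+1})$. So there are steps for the successive edges of $\mathbf{r}_0^{i+j+1}$ whose values have product $u$, such that the first starts at type $\tau$ and each later one starts at the type where its predecessor ends. Since $\omega$ divides $h$, Lemma \ref{lemma_store}(ii) gives a deep state of type $\tau$ in $Q_h$. Starting there, apply the claim to these steps in turn. Its hypotheses hold, because along a power of $\mathbf{r}_0$ started at levels $(0,h)$ the levels stay in $[-B,B]$ and the first level is $0$ at each test edge. The result is the required lift.
\end{proof}

\begin{theorem}\label{thm_brandt}
The Brandt monoid $\Br$ is inherently non-finitely related.
\end{theorem}
\begin{proof}
We verify the hypotheses of Lemma \ref{lemma_criterion}. Given $\mathbf{U}$, perform Construction \ref{con_machine} and fix states $P_0\in Q_0$ and $P_N\in Q_N$.

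Let $h\in\{0,N\}$. There are finitely many pairs $(\varphi,u)$ such that $\varphi:X\to U$ and $u$ is the value under $\varphi$ of a lift, starting in $Q_h$, of a positive power of $\mathbf{r}_0$. Choose one lift for each pair. Join the chosen lifts by further lifts of $\mathbf{r}_0$ to form a closed walk $\mathbf{e}_h$ at $P_h$. Put $\mathbf{e}=\mathbf{e}_0$ and $\mathbf{g}=\mathbf{e}_N$, and let $\mathbf{t}$ be a lift of $\mathbf{r}_1$ from $P_0$ to $P_N$.

The walk $\mathbf{etg}$ is a lift of some $\mathbf{r}_0^i\mathbf{r}_1\mathbf{r}_0^j$. By Lemma \ref{lemma_hide}, for every $\varphi$ and both values of $h$, the pair $(\varphi,\varphi(\mathbf{etg}))$ was among those considered. So $\mathbf{e}$ and $\mathbf{g}$ each have a factor of value $\varphi(\mathbf{etg})$, which is condition (i).

Suppose that $\Br\models\mathbf{etw}\approx\mathbf{e}$. By Lemma \ref{lemma_respects}, the word $\mathbf{etw}$ fixes $P_0$. Then $\mathbf{w}$ takes $P_N$ to $P_0$, contradicting Lemma \ref{lemma_noreturn}. This gives condition (ii).
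\end{proof}

\begin{eg}
The following monoids are inherently non-finitely related: the full transformation monoid of degree $n\geq3$, the symmetric inverse monoid of degree $n\geq2$, and the monoid of $n\times n$ matrices over a finite field for $n\geq2$.
\end{eg}
\begin{proof}
Each contains a copy of $\Br$. For transformations, add a point to receive the undefined values. For matrices, use the $2\times2$ matrix units together with $0$ and $1$.
\end{proof}

\begin{corollary}\label{cor_regular}
A finitely related finite regular monoid is a union of groups. A finite inverse monoid is finitely related if and only if it is Clifford, and a finite regular aperiodic monoid is finitely related if and only if it is a band.
\end{corollary}
\begin{proof}
By Theorem \ref{thm_brandt} and Lemma \ref{lemma_DS}, every $\mathcal{J}$-class of a finitely related finite regular monoid is a subsemigroup, and hence a union of groups. An inverse union of groups is a Clifford semigroup, and an aperiodic union of groups is a band. The converses are in Theorem \ref{thm_known}.
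\end{proof}

\section{A short note on inherently non-finitely based monoids}

Glasson \cite[Section 6]{Glasson} observed that finite relatedness and the finite basis property often go together for semigroups, and gave a monoid for which they differ. We can now show that the inherent versions of their negations coincide for all monoids satisfying (E).

A finite semigroup is \emph{inherently non-finitely based} if it lies in no finitely based locally finite variety. The \emph{Zimin words} are $\mathbf{Z}_1=x_1$ and $\mathbf{Z}_{n+1}=\mathbf{Z}_nx_{n+1}\mathbf{Z}_n$. Sapir \cite{Sapir} proved that a finite semigroup is inherently non-finitely based if and only if it satisfies no non-trivial identity of the form $\mathbf{Z}_n\approx\mathbf{w}$, and that $\Br$ is such a semigroup.

\begin{theorem}\label{thm_dichotomy}
Let $\mathbf{S}$ be a finite monoid satisfying \textup{(E)}, for instance an aperiodic or orthodox monoid. The following are equivalent:
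\begin{enumerate}[label=(\arabic*)]
\item $\mathbf{S}$ is inherently non-finitely related;
\item $\mathbf{S}$ does not embed into a finitely related finite monoid;
\item $\Br\in V(\mathbf{S})$;
\item $\mathbf{S}$ is inherently non-finitely based.
\end{enumerate}
\end{theorem}
\begin{proof}
Condition (3) implies (1) by Theorem \ref{thm_brandt}, and implies (4) by Sapir's result. Clearly (1) implies (2).

Suppose that (3) fails. By Proposition \ref{prop_cover}, $\mathbf{S}\in V(\mathbf{R})$ for some $\mathbf{R}=\mathbf{R}(D,\mathbf{G})$. Then $\mathbf{S}$ embeds into $\mathbf{S}\times\mathbf{R}$, which is finitely related by Theorems \ref{thm_rankerfr} and \ref{thm_varietal}. So (2) fails.

A position reached by a ranker is also reached by a ranker of the same depth whose sets are singletons. So rankers of depth at most $D$ reach at most $2(2n+1)^D$ positions of $\mathbf{Z}_n$, which has length $2^n-1$. For large $n$, some occurrence of a letter $x$ is not reached. Let $\mathbf{w}$ be obtained by replacing it with $x^{1+\lvert G\rvert}$. By induction on depth, the same rankers of depth at most $D$ are defined on $\mathbf{Z}_n$ and $\mathbf{w}$, and they land on corresponding positions. Values in $\mathbf{G}$ are unchanged, so $\mathbf{Z}_n\equiv_D\mathbf{w}$. Hence $\mathbf{S}\models\mathbf{Z}_n\approx\mathbf{w}$, and (4) fails.
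\end{proof}

A $d$-nilpotent monoid is aperiodic and satisfies $x^dy\approx yx^d$, which fails in $\Br$. So Theorem \ref{thm_dichotomy} contains \cite[Corollary 3.3]{Glasson}. It applies in the same way to every finite $\mathcal{R}$-trivial monoid, using an identity $(xy)^dx\approx(xy)^d$. Our proof of the embedding uses both (E) and the identity element, and we leave the general case open.

\begin{problem}
Is there an inherently non-finitely related finite semigroup whose variety does not contain $\Br$?
\end{problem}

\section{A non-finitely related product of finitely related monoids}

Let $M(aba)$ be the Rees quotient of $\{a,b\}^*$ by the ideal of all words that are not factors of $aba$. Its elements are $1,a,b,ab,ba,aba,0$. Let $\mathbf{Q}_8$ be the quaternion group. The first of these monoids can force a word to consist of two permutations separated by a letter. The second records which pairs of letters the two permutations order differently. The proof below rests on the classical fact that such pairs can form any path, but cannot form an odd cycle of length at least $5$.

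\begin{theorem}\label{thm_product}
The monoids $M(aba)$ and $\mathbf{Q}_8$ are finitely related, but $M(aba)\times\mathbf{Q}_8$ is not.
\end{theorem}
\begin{proof}
The factors are a $4$-nilpotent monoid and a group, so they are finitely related by Theorem \ref{thm_known}. Given $k\geq1$, take an odd $n>56^k$. Let $X=\{t,x_1,\dots,x_n\}$ and $\mathbf{x}=x_1\cdots x_n$. Let $\Gamma$ be the set of edges $\{x_i,x_{i+1}\}$ of the $n$-cycle, with indices modulo $n$. For $\alpha:X\to M(aba)$ and $\gamma:X\to Q_8$ define
\[
f(\alpha,\gamma)=\Bigl(\alpha(\mathbf{x}t\mathbf{x}),\ \gamma(\mathbf{x}t\mathbf{x})\prod_{\{y,z\}\in\Gamma}[\gamma(y),\gamma(z)]\Bigr).
\]
Commutators in $\mathbf{Q}_8$ lie in the centre $\{\pm1\}$, so the product is unambiguous. By Lemma \ref{lemma_local}, it suffices to show that $f$ is $k$-local but is not a term function.

For rearrangements $\mathbf{u},\mathbf{v}$ of $\mathbf{x}$, let $\Gamma(\mathbf{u},\mathbf{v})$ be the set of pairs of letters that occur in opposite orders in $\mathbf{u}$ and $\mathbf{v}$. Sorting both words by adjacent transpositions gives
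\begin{equation}\label{eqn_commutators}
\gamma(\mathbf{u}t\mathbf{v})=\gamma(\mathbf{x}t\mathbf{x})\prod_{\{y,z\}\in\Gamma(\mathbf{u},\mathbf{v})}[\gamma(y),\gamma(z)].
\end{equation}
We also have $M(aba)\models\mathbf{u}t\mathbf{v}\approx\mathbf{x}t\mathbf{x}$, since both sides are $0$ as soon as two of the $x_i$ take values other than $1$.

Take any $k$ assignments into $M(aba)\times\mathbf{Q}_8$. As $n>56^k$, there are distinct letters $x_i,x_j$ that have equal values under each of them. List the cycle as $y_1=x_i$, $y_2=x_{i+1}$, \dots, $y_n=x_{i-1}$, and put
\[
\mathbf{u}=(y_2y_1)(y_4y_3)\cdots(y_{n-1}y_{n-2})y_n,\qquad
\mathbf{v}=y_1(y_3y_2)(y_5y_4)\cdots(y_ny_{n-1}).
\]
Then $\Gamma(\mathbf{u},\mathbf{v})$ is $\Gamma$ without the edge $\{y_1,y_n\}$. Form $\mathbf{w}$ from $\mathbf{u}t\mathbf{v}$ by replacing the first $y_n$ with $y_1^3y_ny_1$. In $\mathbf{Q}_8$ this supplies the missing commutator, so $\mathbf{w}$ induces the second component of $f$. For the first component, let $\alpha(x_i)=\alpha(x_j)$. If this element is $1$, then $\alpha(\mathbf{w})=\alpha(\mathbf{u}t\mathbf{v})=\alpha(\mathbf{x}t\mathbf{x})$. Otherwise $\alpha(\mathbf{w})=0=\alpha(\mathbf{x}t\mathbf{x})$. So $\mathbf{w}$ agrees with $f$ at the $k$ assignments, and $f$ is $k$-local.

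Suppose now that some word induces $f$. Send $x_i$ to $a$, $t$ to $b$ and all other letters to $1$. The value must be $aba$, so deleting the other letters from the word leaves $x_itx_i$. As this holds for every $i$, the word is $\mathbf{u}t\mathbf{v}$ for some rearrangements $\mathbf{u},\mathbf{v}$ of $\mathbf{x}$. Next send any two of the $x_i$ to non-commuting elements of $\mathbf{Q}_8$, and all other letters to $1$. By (\ref{eqn_commutators}), we obtain $\Gamma(\mathbf{u},\mathbf{v})=\Gamma$.

Direct each edge of $\Gamma$ towards the letter that comes later in $\mathbf{u}$. Since $n$ is odd, the directions cannot alternate around the cycle, so there are edges $x\to y\to z$. These letters occur in the order $x,y,z$ in $\mathbf{u}$ and in the order $z,y,x$ in $\mathbf{v}$. Hence $\{x,z\}\in\Gamma$. This is impossible, as a cycle of length $n>3$ has no triangle.
\end{proof}

\begin{thebibliography}{99}

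\bibitem{AMM}
E.~Aichinger, P.~Mayr, and R.~McKenzie.
On the number of finite algebraic structures.
\emph{J. Eur. Math. Soc.}, 16:1673--1686, 2014.

\bibitem{Almeida}
J.~Almeida.
\emph{Finite Semigroups and Universal Algebra}.
World Scientific, Singapore, 1994.

\bibitem{Davey}
B.~A. Davey, M.~Jackson, J.~G. Pitkethly, and C.~Szab\'o.
Finite degree: algebras in general and semigroups in particular.
\emph{Semigroup Forum}, 83:89--110, 2011.

\bibitem{Dolinka}
I.~Dolinka.
Finite bands are finitely related.
arXiv:1509.04509.

\bibitem{Glasson}
D.~Glasson.
Finitely and non-finitely related words.
arXiv:2404.10203, 2024.

\bibitem{Isbell}
J.~R. Isbell.
Epimorphisms and dominions.
In \emph{Proc. Conf. Categorical Algebra (La Jolla, 1965)}, pages 232--246. Springer, 1966.

\bibitem{Mayr}
P.~Mayr.
On finitely related semigroups.
\emph{Semigroup Forum}, 86:613--633, 2013.

\bibitem{Sapir}
M.~V. Sapir.
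Problems of Burnside type and the finite basis property in varieties of semigroups.
\emph{Math. USSR-Izv.}, 30:295--314, 1988.

\bibitem{STV}
T.~Schwentick, D.~Th\'erien, and H.~Vollmer.
Partially-ordered two-way automata: a new characterization of DA.
In \emph{Developments in Language Theory 2001}, LNCS 2295, pages 239--250. Springer, 2002.

\bibitem{Steindl}
M.~Steindl.
Not all nilpotent monoids are finitely related.
arXiv:2201.02375, 2022.

\bibitem{TT}
P.~Tesson and D.~Th\'erien.
Complete classifications for the communication complexity of regular languages.
\emph{Theory Comput. Syst.}, 38:135--159, 2005.

\bibitem{WI}
P.~Weis and N.~Immerman.
Structure theorem and strict alternation hierarchy for $\mathrm{FO}^2$ on words.
\emph{Log. Methods Comput. Sci.}, 5(3), 2009.

\end{thebibliography}
\end{document}
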